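\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lambda^{*}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newtheorem{hypo}[theo]{Assumptions}

\begin{document}
\title{Age and Trait Structured Population Dynamics\\ without a Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
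We describe the long-time behaviour of a logistic selection-mutation equation structured by age and trait, with no regularity assumption on its stationary measures. Every surviving solution approaches the set of equilibria, and its mass converges. The solution converges in total variation when the equilibrium has a density, bounded or not, and weakly when it has a Dirac mass at a unique fittest trait. For an arbitrary set of fittest traits we compute the asymptotic profile under a doubling condition. We also give smooth coefficients for which solutions oscillate forever.
\end{abstract}

\section{Preliminaries and Main Results}
\subsection{Introduction}
Consider an asexual population whose members carry an age $a\in\R_+$ and a heritable trait $x$ in a compact set $\cS\subset\R^d$. They reproduce at rate $B(x,a)$, and they die at rate $D(x,a)$ plus $c$ times the total mass. A newborn is a clone of its parent with probability $1-p$. Otherwise it is a mutant, whose trait has density $k(x,a,\cdot)$. In the large population limit \cite{tran}, the state is a finite measure $n_t$ on $E=\cS\times\R_+$ which solves
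\begin{equation}\label{eq:pde}
\partial_t n_t+\partial_a n_t=-\big(D+c\,n_t(E)\big)n_t,\qquad n_t(\cdot,0)=\cF[n_t],
\end{equation}
where
\[
\cF[n](dx)=(1-p)\int_{a\in\R_+}B(x,a)\,n(dx,da)+\cF_m[n](x)\,dx,\quad
\cF_m[n](y)=p\int_E B\,k(\cdot,\cdot,y)\,dn .
\]

Roget \cite{roget} showed that in the supercritical case \eqref{eq:pde} has stationary measures, which may be singular. His convergence theorem \cite[Theorem 1.5]{roget} requires a stationary measure with a continuous density, Lipschitz coefficients, and positive lower bounds on $B$ and $k$. The singular case is left open in \cite[Section 5.2]{roget}.

The results we know in the singular case concern models without age in which the trait of a mutant does not depend on its parent. This is Kingman's house of cards \cite{kingman}. Bonnefon, Coville and Legendre \cite[Proposition 1.3]{bcl} state weak convergence for a constant kernel and one fittest trait. With several fittest traits, they observe numerically that the outcome depends on the initial datum. For a general house of cards kernel and one fittest trait, Cloez and Gabriel \cite[Theorem 1.2]{cg} prove convergence to the singular equilibrium in Ces\`aro mean. They also treat the borderline case of an unbounded density. The shape of the emerging Dirac mass in Kingman's model is found in \cite{dm,bdm}, and condensation in a branching version is proved in \cite{dmm}.

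Here we treat all regimes, with age structure and a general continuous kernel. We classify the equilibria (Theorem \ref{th:stat}) and prove that they attract all surviving solutions, without time averaging (Theorem \ref{th:main}). None of the three hypotheses above is needed, and we obtain a necessary and sufficient condition for convergence in total variation. We then study how the mass is shared between several fittest traits (Theorem \ref{th:profile}). The shares converge in the non-degenerate and analytic cases, but need not converge for $C^\infty$ coefficients.

As in \cite{roget}, we reduce \eqref{eq:pde} to a linear equation. The entropy method used there needs a positive bounded dual eigenfunction, which is no longer available. We prove instead that the discounted birth flux varies slowly in time, relative to its own size (Proposition \ref{prop:ratio}). For this we adapt the binomial argument behind the ratio limit theorems of Kingman and Orey \cite{ko} and Kesten \cite{kesten} for countable Markov chains. The binomial structure comes from extracting a Bernoulli part, in the manner of \cite{mcdonald}, from the age at which clones are produced. After integration in age this part is a multiple of the identity, so removing it lowers the spectral radius even when there is no spectral gap.

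Section 2 deals with exact and approximate fixed points of the next-generation operator. Section 3 is devoted to the linear equation. The results of Section 1.3 are proved in Section 4.

\paragraph{Notations.}
\begin{itemize}
\item $\cM(X)$, $\cM^+(X)$ and $\mathcal P(X)$ are the finite signed, finite positive and probability measures on $X$. We write $\langle\mu,f\rangle=\int f\,d\mu$ and identify $f\in L^1(\cS)$ with $f(x)dx$.
\item Kernels act on functions and on measures by $Lf(x)=\int L(x,dy)f(y)$ and $\mu L=\int\mu(dx)L(x,\cdot)$. If $K\in C(\cS^2)$, then $\mu K$ is the continuous function $\int\mu(dx)K(x,\cdot)$.
\item $C$ is a positive constant which may change from line to line, and $f\asymp g$ means $g/C\le f\le Cg$.
\end{itemize}

\subsection{Preliminaries}
\begin{hypo}\label{hyp1}\leavevmode
\begin{itemize}
\item[(A1)] $\cS$ is the closure of a non-empty bounded connected open set $\Omega\subset\R^d$.
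\item[(A2)] $B$, $D$, $k$ are bounded, continuous and non-negative, and $D\ge\underline D>0$.
\item[(A3)] $0<p<1$ and $c>0$.
\item[(A4)] For each $x\in\cS$ there is $a\geq 0$ such that $B(x,a)k(x,a,x)>0$.
\end{itemize}
\end{hypo}
These conditions follow from \cite[Assumptions 1.1]{roget}. They allow for juvenile and post-reproductive ages and for short-range mutations. We never use that $k(x,a,\cdot)$ has integral one.

\paragraph{Measure theory.} For a measure, $\|\cdot\|$ is the total variation norm. Weak convergence is tested on bounded continuous functions. On $\cM^+$ it is metrised by the bounded Lipschitz norm $\|\cdot\|_{\rm BL}$. If $K\in C(\cS^2)$, Ascoli's theorem shows that $\mu\mapsto\mu K$ is compact from $\cM(\cS)$ to $C(\cS)$ and sends weakly convergent sequences to uniformly convergent ones.

\paragraph{Well-posedness.} For $\psi\in C(\cS)$ put
\[
\cG[\psi](x,a)=B(x,a)\Big((1-p)\psi(x)+p\int_\cS k(x,a,y)\psi(y)dy\Big).
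\]
A solution of \eqref{eq:pde} is a weakly continuous path in $\cM^+(E)$ such that
\begin{equation}\label{eq:weak}
\frac{d}{dt}\langle n_t,f_t\rangle=\big\langle n_t,\ \partial_tf_t+\partial_af_t-(D+c\|n_t\|)f_t+\cG[f_t(\cdot,0)]\big\rangle
\end{equation}
on any compact time interval on which $f$, $\partial_tf$, $\partial_af$ are bounded and continuous. Each $n_0\in\cM^+(E)$ gives a unique solution, see \cite{tran,roget}. If $v_t$ is the solution with $c=0$ and $v_0=n_0$, then
\begin{equation}\label{eq:nv}
n_t=\frac{v_t}{1+c\int_0^t\|v_s\|ds}.
\end{equation}
We denote by $\cE$ the set of non-zero stationary solutions in $\cM^+(E)$. A measure in $\cM^+(E)$ is called \emph{fertile} if it charges $\{(x,a):B(x,\alpha)>0\text{ for some }\alpha\ge a\}$. If $n_0$ is not fertile, no birth occurs and $\|n_t\|\le\|v_t\|\le e^{-\underline Dt}\|n_0\|$.

\subsection{Main Results}
For $\lambda>-\underline D$, let $R_\lambda(x,a)=\exp(-\lambda a-\int_0^aD(x,\alpha)d\alpha)$ and
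\[
r_\lambda(x)=(1-p)\int_0^\infty (BR_\lambda)(x,a)da,\qquad K_\lambda(x,y)=p\int_0^\infty (BR_\lambda)(x,a)k(x,a,y)da .
\]
The next-generation operator is $L_\lambda f=r_\lambda f+K_\lambda f$. Its spectral radius, on $C(\cS)$ or on $\cM(\cS)$, is $\rho(\lambda)=\lim_j\|L_\lambda^j1\|_\infty^{1/j}$. We keep the supercriticality condition of \cite{roget}.
\begin{hypo}\label{hyp2} $\rho(0)>1$.
\end{hypo}
\emph{Assumptions \ref{hyp1} and \ref{hyp2} are in force throughout the paper.} We show in Section 2 that $\rho(\ls)=1$ for a unique $\ls>0$. We write $R,r,K,L$ for the objects at $\lambda=\ls$. We also show that $r\le1$ and that $w=1/(1-r)$ is integrable. Define
\[
\Sigma=\{x\in\cS:r(x)=1\},\qquad Tf(y)=\int_\cS f(x)w(x)K(x,y)dx,
\]
and let $\theta$ be the spectral radius of $T$ on $C(\cS)$. The operator $T$ counts, with discount rate $\ls$, the mutants produced by a whole clonal family. For non-zero $\mu\in\cM^+(\cS)$, put
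\[
\mu\otimes R=\mu(dx)R(x,a)da,\qquad \cN(\mu)=\frac{\ls}{c}\,\frac{\mu\otimes R}{\|\mu\otimes R\|}.
\]
When $\theta<1$, put also
\[
\Lambda\mu=\mu+w\,(I-T)^{-1}(\mu K),\qquad \Phi(\mu)=\cN(\Lambda\mu).
\]

\begin{theo}\label{th:stat}
We have $\theta\le1$, with equality if $\Sigma=\emptyset$.
\begin{itemize}
\item[(i)] If $\theta=1$, then $\cE=\{\overline n\}$, where $\overline n=\cN(mw)$ and $m=Tm$ is continuous and positive.
\item[(ii)] If $\theta<1$, then $\Phi$ is a homeomorphism from $\mathcal P(\Sigma)$ onto $\cE$ for the weak topologies.
\end{itemize}
\end{theo}

The next statement is our main result.

\begin{theo}\label{th:main}
For every fertile $n_0\in\cM^+(E)$,
\[
\lim_{t\to\infty}\|n_t\|=\frac{\ls}{c}\qquad\text{and}\qquad\lim_{t\to\infty}\ \inf_{n\in\cE}\|n_t-n\|_{\rm BL}=0 .
\]
Moreover:
\begin{itemize}
\item[(i)] If $\theta=1$, then $\|n_t-\overline n\|\to0$. The convergence is exponential if $\Sigma=\emptyset$.
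\item[(ii)] If $\theta<1$ and $\Sigma=\{x^*\}$, then $n_t$ converges weakly to $\Phi(\delta_{x^*})$.
\item[(iii)] If $\theta<1$, then $n_t$ converges in total variation if and only if the restriction of $n_0$ to $\Sigma\times\R_+$ is fertile.
\end{itemize}
\end{theo}

\begin{rema}
By Theorem \ref{th:stat}, an equilibrium in $C(\cS,L^1(\R_+))$ exists only if $\Sigma=\emptyset$. If $B$ is positive, every non-zero datum is fertile. Hence \cite[Theorem 1.5]{roget} is contained in the case $\Sigma=\emptyset$ of (i).
\end{rema}

Suppose now that $\theta<1$. We want to know which equilibrium is close to $n_t$. The set $V=\{r_0>1\}$ is an open neighbourhood of $\Sigma$ in $\cS$. For $x\in\overline V$, let $\lambda(x)\in[0,\ls]$ be the clonal growth rate, defined by $r_{\lambda(x)}(x)=1$, and let
\begin{gather*}
\gamma(x)=\ls-\lambda(x),\qquad
\chi(x,a)=(1-p)\int_a^\infty B(x,\alpha)\frac{R_{\lambda(x)}(x,\alpha)}{R_{\lambda(x)}(x,a)}d\alpha,\\
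\tau(x)=\int_0^\infty\chi(x,a)R(x,a)da,\qquad
\zeta(dx)=\one_V(x)\int_{a\in\R_+}\chi(x,a)\,n_0(dx,da).
\end{gather*}
Since $r_\lambda(x)$ is jointly continuous and strictly decreasing in $\lambda$, the functions $\gamma,\chi,\tau$ are continuous. They are bounded, $\chi(x,0)=1$, $\min\tau>0$, and $\gamma$ vanishes exactly on $\Sigma$. The measure $\zeta$ is the clonal reproductive value of the initial population. For $\lambda\ge\ls$, define a measure $n_0^\lambda$ on $E$ and a function $W_\lambda$ on $\cS$ by
\[
\langle n_0^\lambda,f\rangle=\int_E\int_a^\infty f(x,\alpha)\frac{R_\lambda(x,\alpha)}{R_\lambda(x,a)}d\alpha\,n_0(dx,da),\qquad
W_\lambda=\cF_m[n_0^\lambda]+\sum_{j\ge0}\cF[n_0^\lambda]L_\lambda^jK_\lambda .
\]
The series converges uniformly when $\lambda>\ls$.

\begin{theo}\label{th:profile}
Assume that $\theta<1$ and that $n_0$ is fertile.
\begin{itemize}
\item[(i)] If $\zeta(\Sigma)>0$, then $\|n_t-\Phi(\tau^{-1}\one_\Sigma\zeta)\|\to0$.
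\item[(ii)] Assume that $h(t)=\int_Ve^{-t\gamma(x)}dx$ satisfies the doubling condition
\begin{equation}\label{eq:D}\tag{D}
\sup_{t>0}h(t)/h(2t)<\infty .
\end{equation}
Then $\|n_t-\Phi(\pi_t)\|\to0$, where
\[
\pi_t(dx)=\one_V(x)\frac{e^{-t\gamma(x)}}{\tau(x)}\big(\zeta(dx)+W_{\ls+1/t}(x)dx\big).
\]
\end{itemize}
\end{theo}

\begin{coro}\label{cor:conv}
Assume that $\theta<1$, that $\Sigma\subset\Omega$, that $n_0$ is fertile, and that $\zeta$ has a continuous density $\zeta(x)$ near $\Sigma$.
\begin{itemize}
\item[(i)] If $\Sigma=\{x_1,\dots,x_N\}$ and $\gamma$ is $C^2$ near $\Sigma$ with positive definite Hessians at the $x_i$, then
\[
n_t\longrightarrow\Phi\Big(\sum_{i=1}^N\frac{\zeta(x_i)+W_{\ls}(x_i)}{\tau(x_i)\sqrt{\det\nabla^2\gamma(x_i)}}\,\delta_{x_i}\Big)\quad\text{weakly.}
\]
\item[(ii)] If $\gamma$ is real analytic near $\Sigma$, then $n_t$ converges weakly to an element of $\cE$.
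\end{itemize}
\end{coro}

In general, the set $\cE$ in Theorem \ref{th:main} cannot be replaced by one of its points.

\begin{prop}\label{prop:osc}
There are $C^\infty$ coefficients on $\cS=[0,1]^2$, with $B$ and $k$ positive constants, such that the following holds. The set $\cE$ is a non-trivial arc, and for every non-zero $n_0$ whose trait marginal has a bounded density, every point of $\cE$ is a weak limit point of $n_t$ as $t\to\infty$.
\end{prop}

\section{Spectral Properties of the Next-Generation Operator}
\subsection{The Spectral Radius}
\begin{lemm}\label{lem:basic}
Let $\lambda>-\underline D$.
\begin{itemize}
\item[(i)] For some $q\geq1$, the iterated kernel $K_\lambda^q$ is positive on $\cS^2$.
\item[(ii)] The function $\rho$ is continuous and strictly decreasing, and tends to $0$ at infinity. In particular $\ls$ is well defined, and $r\le1$.
\item[(iii)] If $\lambda<\ls$, there is $\psi\in C(\cS)$ with $L_\lambda\psi\ge\psi\ge1$.
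\end{itemize}
\end{lemm}
\begin{proof}
(i): The kernel $K_\lambda$ is continuous, and by (A4) it is positive near the diagonal. Non-empty open subsets of $\cS$ have positive Lebesgue measure. Hence $K_\lambda^j(x,y)>0$ and $K_\lambda(y,y')>0$ imply $K_\lambda^{j+1}(x,y')>0$. The open sets $\{K^j_\lambda>0\}$ therefore increase, and they cover $\cS^2$ because $\cS$ is connected. By compactness one of them equals $\cS^2$.

(ii): The map $\lambda\mapsto L_\lambda^j1(x)$ is the Laplace transform of a positive measure, so it is log-convex. Thus $\log\rho$ is convex. Also $0<\max r_\lambda\le\rho(\lambda)\le C/(\lambda+\underline D)$. A finite convex function on an open half-line which tends to $-\infty$ at $+\infty$ is continuous and strictly decreasing.

(iii): We claim that the sequence $\int_\cS L_\lambda^j1\,dx$ is unbounded. If $\max r_\lambda>1$, this follows from $L_\lambda^j1\ge r_\lambda^j$. Otherwise
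\[
\|L_\lambda^{j+1}1\|_\infty\le\|L_\lambda^j1\|_\infty+\|K_\lambda\|_\infty\int_\cS L_\lambda^j1\,dx,
\]
and boundedness would contradict $\rho(\lambda)>1$. So for some $j$ we have $L_\lambda^{j+q}1\ge(\min K_\lambda^q)\int L_\lambda^j1\,dx\ge1$. Take $\psi=\sum_{0\le i<j+q}L_\lambda^i1$.
\end{proof}

\subsection{Exact and Approximate Fixed Points}
Let $\cC$ be the set of non-zero $\mu\in\cM^+(\cS)$ with $\mu L=\mu$. The spectral radius of a positive operator on $C(\cS)$ is an eigenvalue of its adjoint, with a positive eigenmeasure \cite[Appendix, 2.6]{schaefer}. So $\cC\neq\emptyset$, as observed in \cite{roget}. The decomposition below is in the line of \cite{bb,coville}.

\begin{prop}\label{prop:fixed}
The set $\Sigma$ is Lebesgue null, $w\in L^1(\cS)$, $\theta\le1$, and $\mu K>0$ on $\cS$ for all $\mu\in\cC$. If $\theta=1$, then $\cC$ consists of the positive multiples of $mw$, for some positive $m=Tm$ in $C(\cS)$. If $\theta<1$, then $\Sigma\ne\emptyset$ and $\cC=\{\Lambda\sigma:\sigma\in\cM^+(\Sigma),\ \sigma\ne0\}$.
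\end{prop}
\begin{proof}
Let $\mu\in\cC$, $m=\mu K$ and $\sigma=\one_\Sigma\mu$. From $\mu\ge\mu K$ we get $m\ge\mu K^q>0$. The identity $(1-r)\mu=m\,dx$ then shows that $\Sigma$ is null, that $w\in L^1$, and that
\begin{equation}\label{eq:dec}
\mu=\sigma+mw,\qquad m=\sigma K+Tm .
\end{equation}
Since $w\ge1$, the operator $T^q$ maps non-zero non-negative continuous functions to positive ones. If $\sigma=0$, then $Tm=m$ with $\min m>0$, so $\theta=1$. If $\sigma\ne0$, then $\sigma K\ne0$ and $T(T^qm)<T^qm$ everywhere, so $\theta<1$.

Suppose that $\theta=1$ and that $mw$ and $m'w$ belong to $\cC$. With $s=\min(m/m')$, the function $m-sm'$ is non-negative, is fixed by $T^q$, and has a zero. It is therefore identically zero. If $\theta<1$, then \eqref{eq:dec} reads $\mu=\Lambda\sigma$. Conversely, \eqref{eq:dec} with $\sigma$ carried by $\Sigma$ implies $\mu K=m=(1-r)\mu$.
\end{proof}

\begin{lemm}\label{lem:approx}
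Let $\mu_t\in\cM^+(\cS)$ satisfy $\|\mu_t\|\asymp1$ for large $t$, and $\|\mu_t-\mu_tL\|\to0$.
\begin{itemize}
\item[(i)] All weak limit points of $\mu_t$ lie in $\cC$, and $\liminf_t\min_\cS\mu_tK>0$.
\item[(ii)] If $\theta=1$, $t_j\to\infty$ and $\mu_{t_j}\to\mu$ weakly, then $\|\mu_{t_j}-\mu\|\to0$.
\item[(iii)] If $\theta<1$, there is $C$ such that, for every open neighbourhood $U$ of $\Sigma$,
\[\limsup_{t\to\infty}\|\mu_t-\Lambda(\one_U\mu_t)\|\le C\int_Uw\,dx.\]
\end{itemize}
\end{lemm}
\begin{proof}
Point (i) follows from weak compactness, from $L(C(\cS))\subset C(\cS)$, and from Proposition \ref{prop:fixed}. Let $U\supset\Sigma$ be open. As $w$ is bounded outside $U$,
\begin{equation}\label{eq:outside}
\|\one_{U^c}(\mu_t-w\,\mu_tK)\|=\|\one_{U^c}w\,(\mu_t-\mu_tL)\|\to0 .
\end{equation}

(ii): We have $\mu=w\,\mu K$, and $\mu_{t_j}K\to\mu K$ uniformly. So $\mu_{t_j}\to\mu$ in total variation on $U^c$. The total masses converge, hence $\mu_{t_j}(U)\to\mu(U)$. Thus $\limsup\|\mu_{t_j}-\mu\|\le2\mu(U)$, which is arbitrarily small since $\mu(\Sigma)=0$.

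(iii): By \eqref{eq:outside}, $\mu_t=\one_U\mu_t+e_t+w\,\mu_tK$ with $\limsup\|e_t\|\le C\int_Uw$. Applying $K$ gives $(I-T)(\mu_tK)=(\one_U\mu_t+e_t)K$. Hence $\mu_t=\Lambda(\one_U\mu_t+e_t)$, and $\Lambda$ is a bounded operator on $\cM(\cS)$.
\end{proof}

\section{The Linear Dynamics}
Set
\[
u_t=e^{-\ls t}v_t,\qquad M(t)=\|u_t\|,\qquad b_t=\cF[u_t],\qquad\omega=\ls+\underline D .
\]
Note that $\|b_t\|\le CM(t)$ and $R(x,a)\le e^{-\omega a}$. Functions of time or age are extended by zero to negative arguments. Testing the equation for $u_s$ on $[0,t]$ against $f(x,a+t-s)R(x,a+t-s)/R(x,a)$ gives
\begin{equation}\label{eq:char}
u_t=u_t^0+b_{t-a}(dx)R(x,a)da,\qquad\langle u^0_t,f\rangle=\int_Ef(x,a+t)\frac{R(x,a+t)}{R(x,a)}n_0(dx,da).
\end{equation}
Applying $\cF$, we get $b_t=g_t+\int_0^tb_{t-a}Q(a)da$, where $g_t=\cF[u_t^0]$ and
\[
Q(a)(x,dy)=B(x,a)R(x,a)\big((1-p)\delta_x(dy)+pk(x,a,y)dy\big).
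\]
The kernels $Q(a)$ are uniformly bounded, so this Volterra equation can be iterated. With $*$ denoting convolution in time,
\begin{equation}\label{eq:series}
b=\sum_{l\ge0}g*Q^{*l},\qquad\int_0^\infty e^{\eta a}Q(a)da=L_{\ls-\eta}\quad(\eta<\omega).
\end{equation}
We also have $\|u_t^0\|\le e^{-\omega t}\|n_0\|$ and, as measures on $\cS$,
\begin{equation}\label{eq:g}
0\le g_t\le Ce^{-\omega t}\nu,\qquad\nu(dx)=n_0(dx\times\R_+)+\|n_0\|dx .
\end{equation}

\subsection{A Ratio Limit Theorem}
\begin{lemm}\label{lem:lower}
If $n_0$ is fertile, then $\inf_{t\ge0}e^{\eps t}M(t)>0$ for every $\eps>0$.
\end{lemm}
\begin{proof}
For $\lambda>0$ and a positive $\psi\in C(\cS)$, let
\begin{equation}\label{eq:phi}
\phi(x,a)=\int_a^\infty\frac{R_\lambda(x,\alpha)}{R_\lambda(x,a)}\cG[\psi](x,\alpha)d\alpha .
\end{equation}
This function is bounded and continuous, with $\partial_a\phi=(D+\lambda)\phi-\cG[\psi]$ and $\phi(\cdot,0)=L_\lambda\psi$. Therefore
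\begin{equation}\label{eq:mono}
\frac d{dt}\big(e^{-\lambda t}\langle v_t,\phi\rangle\big)=e^{-\lambda t}\langle v_t,\cG[L_\lambda\psi-\psi]\rangle .
\end{equation}
Moreover $\langle n_0,\phi\rangle>0$ if and only if $n_0$ is fertile. We may assume $\eps<\ls$. With $\lambda=\ls-\eps$ and $\psi$ from Lemma \ref{lem:basic} (iii), we obtain $\|\phi\|_\infty e^{\eps t}M(t)\ge\langle n_0,\phi\rangle$.
\end{proof}

Exponentially small errors are thus negligible compared with $M(t)$. The following estimate is the key step of the paper.

\begin{prop}\label{prop:ratio}
There is $\ell>0$ with the following property. For every $\delta>0$ there are $C_\delta,\eta>0$ such that, for all $n_0\in\cM^+(E)$, $t\in\R$ and $s\in[0,\ell]$,
\[
\|b_{t-s}-b_t\|\le\delta\|b_t\|+C_\delta e^{-\eta t}\|n_0\| .
\]
\end{prop}
\begin{proof}
\textbf{Step 1: splitting the kernel.} By (A4), continuity and compactness, there are $\ell,\beta>0$ and a Borel function $a_0:\cS\to\R_+$ with finitely many values such that $(1-p)(BR)(x,a)\ge2\beta/\ell$ for $a\in[a_0(x),a_0(x)+2\ell]$. Let
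\[
Q_1(a)(x,dy)=\frac\beta\ell\one_{[a_0(x),a_0(x)+\ell]}(a)\,\delta_x(dy).
\]
Fix $s\in[0,\ell]$ and let $Z$ be the delay $Zf(t)=f(t-s)$. Then $Q_0=Q-(1+Z)Q_1$ is a non-negative kernel. Let $G_j(t)\in\cM^+(\cS)$ be the sum of $g*Q_{i_1}*\dots*Q_{i_l}(t)$ over all words $(i_1,\dots,i_l)\in\{0,1\}^l$, $l\ge0$, which contain exactly $j$ ones. A delay can be moved out of any factor of a convolution. So \eqref{eq:series} becomes $b=\sum_j(1+Z)^jG_j$, all terms being non-negative. This means that
\[
b_t=\sum_{j\ge0}\sum_{i=0}^{j+1}\binom jiG_j(t-is),\qquad b_{t-s}=\sum_{j\ge0}\sum_{i=0}^{j+1}\binom j{i-1}G_j(t-is).
\]
With $e_{j,i}=\big(|\binom j{i-1}-\binom ji|-\delta\binom ji\big)_+$, we deduce
\begin{equation}\label{eq:bad}
\|b_{t-s}-b_t\|\le\delta\|b_t\|+\sum_{j\ge0}\sum_{i=0}^{j+1}e_{j,i}\|G_j(t-is)\| .
\end{equation}

\textbf{Step 2: the binomial coefficients.} We have $\binom j{i-1}/\binom ji=i/(j+1-i)$ for $1\le i\le j$. So there is $\delta'\in\left]0,1/2\right[$, depending only on $\delta$, such that $e_{j,i}=0$ when $|i-\frac{j+1}2|\le\delta'(j+1)$. In all cases $e_{j,i}\le\binom{j+1}i$. Hoeffding's inequality gives
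\begin{equation}\label{eq:hoeff}
\sum_ie_{j,i}\le4z_0^j,\qquad z_0=2e^{-2\delta'^2}<2 .
\end{equation}

\textbf{Step 3: a bound on $G_j$.} Fix $z\in\left]z_0,2\right[$. By continuity of $\rho$, we can choose $\eta\in\left]0,\omega/2\right[$ such that
\[
z_0e^{\eta\ell}<z\qquad\text{and}\qquad\rho(\ls-\eta)<1+(2-z)\beta .
\]
Let $X=\int e^{\eta a}(Q_0+zQ_1)(a)da$. Since $\int e^{\eta a}Q_1(a)da\ge\beta I$, we have, as kernels,
\[
0\le X=L_{\ls-\eta}-(1+e^{\eta s}-z)\int_0^\infty e^{\eta a}Q_1(a)da\ \le\ Y:=L_{\ls-\eta}-(2-z)\beta I .
\]
The operator $Y$ is positive on $C(\cS)$, so its spectral radius belongs to its spectrum. This radius is thus at most $\rho(\ls-\eta)-(2-z)\beta<1$. Note that $Y$ does not depend on $s$. By \eqref{eq:g}, for all real $t$,
\[
e^{\eta t}\sum_jz^j\|G_j(t)\|=e^{\eta t}\sum_l\|g*(Q_0+zQ_1)^{*l}(t)\|\le C\sum_l\langle\nu,Y^l1\rangle\le C_\delta\|n_0\| .
\]
Together with \eqref{eq:hoeff}, this bounds the double sum in \eqref{eq:bad} by
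\[
4C_\delta e^{-\eta t}\|n_0\|\sum_j(z_0/z)^je^{\eta\ell(j+1)},
\]
and the last series converges.
\end{proof}

\begin{coro}\label{cor:slow}
For every $\delta>0$ there are $C_\delta,\eta>0$ such that, for all $n_0\in\cM^+(E)$ and $t\ge0$,
\begin{equation}\label{eq:slow}
\|u_t-b_t\otimes R\|+\|b_t-b_tL\|\le\delta M(t)+C_\delta e^{-\eta t}\|n_0\| .
\end{equation}
If $n_0$ is fertile, then $\mu_t=b_t/M(t)$ satisfies the hypotheses of Lemma \ref{lem:approx}, and
\begin{equation}\label{eq:slow2}
\|u_t/M(t)-\mu_t\otimes R\|\to0,\qquad M'(t)/M(t)\to0 .
\end{equation}
If in addition $\theta=1$, then $u_t/M(t)$ converges in total variation to $N=(c/\ls)\,\cN(mw)$.
\end{coro}
\begin{proof}
Apply Proposition \ref{prop:ratio} with a small $\delta_1$, and recall that $\eta<\omega/2$. Given $a>0$, write $a=ls$ with $l=\lceil a/\ell\rceil$. For $j<l$, the numbers $d_j=\|b_{t-js}-b_t\|$ satisfy
\[
d_{j+1}\le(1+\delta_1)d_j+\delta_1\|b_t\|+C_{\delta_1}e^{-\eta(t-a)}\|n_0\| .
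\]
Hence
\[
\|b_{t-a}-b_t\|\le\big((1+\delta_1)^{1+a/\ell}-1\big)\big(\|b_t\|+\delta_1^{-1}C_{\delta_1}e^{-\eta(t-a)}\|n_0\|\big).
\]
By \eqref{eq:char}, $\|u_t-b_t\otimes R\|\le\|u^0_t\|+\int_0^\infty e^{-\omega a}\|b_{t-a}-b_t\|da$. Insert the previous bound. For small $\delta_1$ the integrals converge, and the coefficient of $\|b_t\|$ tends to $0$ with $\delta_1$. Since $b_t-b_tL=\cF[u_t-b_t\otimes R]$, this proves \eqref{eq:slow}.

If $n_0$ is fertile, Lemma \ref{lem:lower} shows that the left side of \eqref{eq:slow} is $o(M(t))$. In particular $\|\mu_t\otimes R\|\to1$, so $\|\mu_t\|\asymp1$ for large $t$. Because $\int_0^\infty(D+\ls)R\,da=1$,
\[
M'(t)=\|b_t\|-\langle u_t,D+\ls\rangle=\langle b_t\otimes R-u_t,D+\ls\rangle=o(M(t)).
\]
If $\theta=1$, only one $\mu\in\cC$ has $\|\mu\otimes R\|=1$, and Lemma \ref{lem:approx} (i), (ii) gives the last claim.
\end{proof}

\subsection{The Regular Case}
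When $\Sigma=\emptyset$, a spectral gap is to be expected from Krein--Rutman theory (see \cite{fgm} for a general account). We deduce it from \eqref{eq:slow}.

\begin{prop}\label{prop:gap}
Assume $\Sigma=\emptyset$. There are $C,\eta>0$ and a function $\phi$ of the form \eqref{eq:phi} such that $\|u_t-\langle n_0,\phi\rangle N\|\le Ce^{-\eta t}\|n_0\|$ for all $n_0\in\cM^+(E)$ and $t\geq 0$.
\end{prop}
\begin{proof}
On $C(\cS)$, the operator $I-L=(1-r)-K$ is Fredholm of index zero. Its range is annihilated by any $\mu\in\cC$, so $L\psi=\psi$ for some $\psi\ne0$. Then $L|\psi|\ge|\psi|$, and integration against $\mu$, which has full support, gives equality. We may thus take $\psi\ge0$, and then $\psi\ge K^q\psi>0$. Define $\phi$ by \eqref{eq:phi} with $\lambda=\ls$, scaled so that $\langle N,\phi\rangle=1$.

By \eqref{eq:mono}, $\langle u_t,\phi\rangle$ is constant. For fertile $n_0$, Corollary \ref{cor:slow} then gives $u_t\to\langle n_0,\phi\rangle N$ in total variation. For non-fertile $n_0$ this also holds, with limit $0$. Extend $P_t:n_0\mapsto u_t$ and $\Pi:n_0\mapsto\langle n_0,\phi\rangle N$ linearly to $\cM(E)$. The semigroup $P_t$ converges strongly to $\Pi$. Hence $C_1=\sup_t\|P_t\|<\infty$ and $P_t\Pi=\Pi P_t=\Pi=\Pi^2$.

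Now $b_t-w\,b_tK=w(b_t-b_tL)$, and $w$ is bounded. By \eqref{eq:slow} and the Jordan decomposition, the distance in operator norm between $P_t$ and the compact operator $n_0\mapsto(w\,b_tK)\otimes R$ tends to $0$. Choose $t_0$ at which it is at most $1/(4C_1)$. Strong convergence is uniform on compact sets, so
\[
\limsup_{t\to\infty}\|P_{t+t_0}-\Pi\|=\limsup_{t\to\infty}\|(P_t-\Pi)\circ P_{t_0}\|\le\tfrac12 .
\]
The bounded family $P_t-\Pi$ satisfies the semigroup law and has norm less than $1$ at some positive time. It therefore decays exponentially.
\end{proof}

\subsection{The Singular Case}
In this subsection $\theta<1$ and $n_0$ is fertile. Let
\[
m_t=\cF_m[u_t],\qquad\zeta_t(dx)=\one_V(x)\int_{a\in\R_+}\chi(x,a)u_t(dx,da),\qquad V_\eps=\{x\in V:\gamma(x)<\eps\},
\]
and
\[
h_\eps(t)=\int_{V_\eps}e^{-t\gamma}dx,\qquad h_\zeta(t)=\int_Ve^{-t\gamma}d\zeta,\qquad\iota_\eps=\int_0^\infty h_\eps(t)dt=\int_{V_\eps}\frac{dx}\gamma .
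\]
On $V$ we have $1-r(x)=r_{\lambda(x)}(x)-r_{\ls}(x)\le C\gamma(x)$, so $1/\gamma\le Cw$. Therefore $h\in L^1(\R_+)$, and $\iota_\eps\to0$ as $\eps\to0$. Taking Laplace transforms in \eqref{eq:char} and \eqref{eq:series}, we find
\begin{equation}\label{eq:W}
W_\lambda=\int_0^\infty e^{-(\lambda-\ls)s}m_s\,ds\qquad(\lambda\ge\ls).
\end{equation}

\begin{lemm}\label{lem:cond}\leavevmode
\begin{itemize}
\item[(i)] On $V$, $\zeta_t=e^{-t\gamma}\zeta+\int_0^te^{-(t-s)\gamma}m_s\,ds$.
\item[(ii)] $\|\zeta_t-\tau\one_Vb_t\|=o(M(t))$. Also $m_t\le CM(t)$ for all $t$, and $m_t\ge M(t)/C$ for large $t$.
\item[(iii)] There is $C_0$ such that, for every small $\eps$, there is $t_\eps$ with
\begin{equation}\label{eq:ren}
M(t)\le C_0\Big(h_\zeta(t)+\int_0^th_\eps(s)M(t-s)ds\Big)\qquad(t\ge t_\eps).
\end{equation}
\item[(iv)] If $y_t\in\cM^+(V)$ and $\lim_{\eps\to0}\limsup_{t\to\infty}\|\one_{V_\eps}\zeta_t-y_t\|/M(t)=0$, then we have $\|b_t-\Lambda(y_t/\tau)\|=o(M(t))$.
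\end{itemize}
\end{lemm}
\begin{proof}
(i): Let $\xi$ be continuous with compact support in $V$, and use the test function $e^{t\gamma(x)}\xi(x)\chi(x,a)$. Since $\partial_a\chi=(D+\lambda(x))\chi-(1-p)B$ and $\chi(x,0)=1$, all terms cancel except the mutation term. We get $\frac d{dt}\langle\zeta_t,e^{t\gamma}\xi\rangle=\int e^{t\gamma}\xi\,m_t\,dx$.

(ii): The first claim and the estimate $\|m_t-b_tK\|_\infty=o(M(t))$ follow from \eqref{eq:slow2}. The lower bound on $m_t$ then comes from Lemma \ref{lem:approx} (i). The upper bound holds because $Bk$ is bounded.

(iii) and (iv): By (ii) and Lemma \ref{lem:approx} (iii) with $U=V_\eps$,
\[
\lim_{\eps\to0}\limsup_{t\to\infty}\frac{\|b_t-\Lambda(\tau^{-1}\one_{V_\eps}\zeta_t)\|}{M(t)}=0 .
\]
This gives (iv). As $\|b_t\|\asymp M(t)$ for large $t$, it also gives $M(t)\le C\zeta_t(V_\eps)$ for small $\eps$ and $t\ge t_\eps$, with $C$ independent of $\eps$. Now (iii) follows from (i) and (ii).
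\end{proof}

The next proof shows that the mass near $\Sigma$ is carried by clonal families founded at times $o(t)$. This is a form of the single big jump principle of subexponential renewal theory \cite{afk}.

\begin{prop}\label{prop:profile}\leavevmode
\begin{itemize}
\item[(i)] If $\zeta(\Sigma)>0$, then $\|b_t-\Lambda(\tau^{-1}\one_\Sigma\zeta)\|=o(M(t))$.
\item[(ii)] Under \eqref{eq:D}, $\|b_t-\Lambda\pi_t\|=o(M(t))$.
\item[(iii)] If $\int\gamma^{-1}d\zeta<\infty$, then $W_{\ls}$ is continuous and positive, and $W_\lambda\to W_{\ls}$ uniformly as $\lambda\downarrow\ls$.
\end{itemize}
\end{prop}
\begin{proof}
(i): Inequality \eqref{eq:ren} with $C_0\iota_\eps\le1/2$ shows that $M$ is bounded. It is also bounded below, since $CM(t)\ge\zeta_t(V)\ge\zeta(\Sigma)$. By Lemma \ref{lem:cond} (i), $\|\one_{V_\eps}\zeta_t-\one_\Sigma\zeta\|\le\zeta(V_\eps\setminus\Sigma)+C\iota_\eps$. We conclude by Lemma \ref{lem:cond} (iv).

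For (ii) and (iii), put $J(t)=1+\int_0^th_\zeta(s)ds$ and $H=h_\zeta+hJ$.

\textbf{Step 1: $\int_0^tM\asymp J(t)$ for $t\ge1$.} The lower bound holds because $M>0$ and $h_\zeta(t)\le\zeta_t(V)\le CM(t)$. For the upper bound, integrate \eqref{eq:ren} with $C_0\iota_\eps\le1/2$. This gives $\int_0^tM\le CJ(t)+\frac12\int_0^tM$.

In the situation of (iii), $J$ is bounded, so $M$ is integrable. Then (iii) follows from \eqref{eq:W} and Lemma \ref{lem:cond} (ii). From now on we assume \eqref{eq:D}.

\textbf{Step 2: $M\asymp H$.} Both functions are continuous and positive, so only large $t$ matters. By Lemma \ref{lem:cond} and Step 1,
\[
CM(t)\ge\zeta_t(V)\ge h_\zeta(t)+h(t)\min_\cS\int_0^tm_s\,ds\ge H(t)/C .
\]
In \eqref{eq:ren}, the integral over $s\ge t/2$ is at most $h(t/2)\int_0^tM\le CH(t)$. For the integral over $s\le t/2$ we use Lemma \ref{lem:app} (i). For a small fixed $\eps$ and large $t$, we obtain
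\[
\frac{M(t)}{H(t)}\le C+\frac12\sup_{[0,t]}\frac MH .
\]
So $M/H$ is bounded.

\textbf{Step 3: conclusion.} We apply Lemma \ref{lem:cond} (iv) with $y_t=\tau\pi_t$. As $h$ is integrable and non-increasing, $th(t)\to0$. Thus $H$ and $M$ are bounded, and $W_{\ls+1/t}\le Ct$. By Lemma \ref{lem:lower}, $y_t(V\setminus V_\eps)\le C(1+t)e^{-\eps t}=o(M(t))$. Next, by \eqref{eq:W},
\[
\zeta_t-y_t=\int_0^te^{-(t-s)\gamma}m_s\,ds-e^{-t\gamma}\int_0^\infty e^{-s/t}m_s\,ds\quad\text{on }V.
\]
Fix $\delta\in\left]0,1/2\right[$. We compare the two integrals on $[0,\delta t]$ and bound them separately elsewhere. Up to a constant factor, $\|\one_{V_\eps}(\zeta_t-y_t)\|$ is at most
\begin{multline*}
\big(h(t-\delta t)-e^{-\delta}h(t)\big)\int_0^{t}M(s)ds+h(t/2)\int_{\delta t}^{t/2}M(s)ds\\
+h(t)\int_{\delta t}^\infty e^{-s/t}M(s)ds+\int_0^{t/2}h_\eps(s)M(t-s)ds .
\end{multline*}
Convexity gives $h(t-\delta t)\le h(t)+2\delta h(t/2)$. By \eqref{eq:D} and Step 1, the first term is therefore at most $C\delta H(t)$. By Step 2, \eqref{eq:D} and Lemma \ref{lem:app} (ii), the second and third terms are $o(H(t))$. By Lemma \ref{lem:app} (i), the ratio of the last term to $H(t)$ tends to $0$ with $\eps$, uniformly in $t$. It remains to let $t\to\infty$, then $\eps\to0$, then $\delta\to0$.
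\end{proof}

\section{Proof of the Main Results}
Let $n_0$ be fertile. By \eqref{eq:slow2}, the logarithmic derivative of $\|v_t\|$ tends to $\ls>0$. L'H\^opital's rule in \eqref{eq:nv} gives $\|n_t\|\to\ls/c$. Since $n_t/\|n_t\|=u_t/M(t)$, we get from \eqref{eq:slow2} that
\begin{equation}\label{eq:final}
\|n_t-\cN(\mu_t)\|\to0,\qquad\text{where }\mu_t=b_t/M(t).
\end{equation}
The map $\cN$ is weakly continuous and invariant under multiplication by positive constants. It satisfies
\begin{equation}\label{eq:lip}
\|\cN(\mu)-\cN(\mu')\|\le C\|\mu-\mu'\|/\|\mu\|,
\end{equation}
because $\int_0^\infty R(x,a)da\asymp1$.

\begin{proof}[Proof of Theorem \ref{th:stat}]
Suppose that $\mu\in\cM^+(\cS)$ is non-zero and that $\mu L_\lambda=\mu$ for some $\lambda>0$. Integration by parts in $a$ in \eqref{eq:weak} shows that the multiple of $\mu(dx)R_\lambda(x,a)da$ with mass $\lambda/c$ is stationary. In particular $\cN(\cC)\subset\cE$. Conversely, an element of $\cE$ is fertile, since it does not decay. Applying \eqref{eq:final} and Lemma \ref{lem:approx} (i) to this constant solution shows that it lies in $\cN(\cC)$. So $\cE=\cN(\cC)$, and Proposition \ref{prop:fixed} describes this set.

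If $\theta<1$, the map $\Phi$ is weakly continuous on the compact set $\mathcal P(\cS)$. It is injective on $\mathcal P(\Sigma)$, because the restriction of $\Phi(\sigma)$ to $\Sigma\times\R_+$ is a positive multiple of $\sigma\otimes R$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:profile}]
The limit of the mass was found above. The convergence to $\cE$ follows from \eqref{eq:final}, weak compactness and Lemma \ref{lem:approx} (i). It implies Theorem \ref{th:main} (ii), where $\cE$ is a single point. When $\theta=1$, convergence in total variation follows from Corollary \ref{cor:slow}. When $\Sigma=\emptyset$, write \eqref{eq:nv} as
\[
n_t=\frac{u_t}{e^{-\ls t}+c\int_0^te^{-\ls(t-s)}M(s)ds}.
\]
By Proposition \ref{prop:gap}, the numerator and the denominator converge exponentially, the latter to $c\langle n_0,\phi\rangle/\ls>0$. This proves Theorem \ref{th:main} (i).

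Theorem \ref{th:profile} follows from Proposition \ref{prop:profile}, \eqref{eq:final} and \eqref{eq:lip}.

The condition in Theorem \ref{th:main} (iii) is equivalent to $\zeta(\Sigma)>0$, so it is sufficient. If $\zeta(\Sigma)=0$, then $\zeta_t(\Sigma)=0$ and $\mu_t(\Sigma)\to0$, by Lemma \ref{lem:cond} (i) and (ii). Hence $n_t(\Sigma\times\R_+)\to0$. A limit of $n_t$ would belong to $\cE$, and every element of $\cE$ charges $\Sigma\times\R_+$. So there is no limit in total variation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conv}]
We have $\int\gamma^{-1}d\zeta<\infty$, so Proposition \ref{prop:profile} (iii) applies. The function $f=(\zeta+W_{\ls})/\tau$ is continuous and positive near $\Sigma$. Suppose that \eqref{eq:D} holds and that the probability measures $\sigma_t=\one_Ve^{-t\gamma}dx/h(t)$ converge weakly to some $\sigma$. The masses of $\pi_t$ and $h(t)\sigma_t$ outside $V_\eps$ are $O(e^{-\eps t})=o(h(t))$. Hence $\sigma\in\mathcal P(\Sigma)$ and $\pi_t/h(t)\to f\sigma$ weakly. By Theorem \ref{th:profile}, $n_t\to\Phi(f\sigma)$ weakly. It remains to check the two suppositions.

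(i): Laplace's method gives $h(t)\sim Ct^{-d/2}$, and $\sigma_t$ converges to a multiple of $\sum_i(\det\nabla^2\gamma(x_i))^{-1/2}\delta_{x_i}$.

(ii): As $\Sigma$ is null, $\gamma$ does not vanish identically near any point. By Proposition \ref{prop:agv} and a finite partition of unity near $\Sigma$, all the integrals $\int_V\xi e^{-t\gamma}dx$ with $\xi\in C^\infty(\R^d)$ have asymptotic expansions on a common scale $t^{-\alpha}(\log t)^j$. The expansion of $h$ is not trivial, because $\gamma$ is Lipschitz near $\Sigma$ and so $h(t)\ge t^{-d}/C$ for large $t$. Thus $h(t)\sim Ct^{-\alpha}(\log t)^j$ for some $\alpha$ and $j$, which gives \eqref{eq:D}. Since $|\int_V\xi e^{-t\gamma}dx|\le h(t)\sup_\cS|\xi|$, no larger term occurs in the expansion for $\xi$. So $\langle\sigma_t,\xi\rangle$ converges for all smooth $\xi$, and $\sigma_t$ converges weakly.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osc}]
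\textbf{Step 1: the coefficients.} For small $y>0$ let
\[
F_0(y)=y^{-1/2},\qquad F_1(y)=y^{-\alpha(y)},\qquad\alpha(y)=\tfrac12+\tfrac18\sin\log\log(1/y).
\]
We have $y^{-3/8}\le F_i(y)\le y^{-5/8}$, and each derivative of $F_i$ grows at most like a power of $1/y$. So there is $f\in C^\infty([0,1])$, with $0<f\le1$ on $\left]0,1\right[$, such that $f(y)=e^{-F_0(y)}$ and $f(1-y)=e^{-F_1(y)}$ for small $y>0$. Put
\[
\Gamma(x)=x_1+f(x_2),\qquad D=1+\Gamma,\qquad B=\frac4{1-p},\qquad k=1 .
\]
Since $\int_\cS\Gamma^{-1}dx=\int_0^1\log(1+1/f)dy<\infty$, we can fix $p$ so small that $\theta_0=pB\int_\cS\Gamma^{-1}dx<1$.

Here $r_\lambda=4/(\lambda+1+\Gamma)$ and $K_\lambda(x,y)=pB/(\lambda+1+\Gamma(x))$. In particular $r_0\ge4/3$, so $\rho(0)>1$ and $V=\cS$. The measure
\[
\mu=\frac{4(1-\theta_0)}{pB}\delta_{(0,0)}+\frac{4+\Gamma}\Gamma dx
\]
satisfies $\mu K_3=1=(1-r_3)\mu$. It yields an equilibrium of mass $3/c$, so $\ls=3$ by Theorem \ref{th:stat}. It follows that $\gamma=\Gamma$, $\theta=\theta_0<1$ and $\Sigma=\{(0,0),(0,1)\}$. Thus $\cE$ is an arc.

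\textbf{Step 2: the two peaks.} We have $h(t)=\frac{1-e^{-t}}t(I_0(t)+I_1(t))$, where $I_0(t)$ and $I_1(t)$ are the integrals of $e^{-tf}$ over $[0,\frac12]$ and $[\frac12,1]$. A computation gives $-yF_i'(y)/F_i(y)\in[\frac14,\frac34]$. So $F_i$ has a decreasing inverse $Y_i$, defined for large $s$, and $|sY_i'(s)/Y_i(s)|\le4$.

Fix $\delta\in\left]0,1\right[$ and let $t$ be large. Within distance $Y_i((1+\delta)\log t)$ of the endpoint $i$, we have $tf\le t^{-\delta}$. At distances between $Y_i((1-\delta)\log t)$ and $1/2$, we have $tf\ge t^\delta$. Therefore
\[
e^{-t^{-\delta}}(1+\delta)^{-4}Y_i(\log t)\le I_i(t)\le(1-\delta)^{-4}Y_i(\log t)+e^{-t^\delta}.
\]
As $Y_i(s)\ge s^{-8/3}$, we get $I_i(t)\sim Y_i(\log t)$. Hence $I_i(2t)\sim I_i(t)$, and \eqref{eq:D} holds. Now $Y_0(s)=s^{-2}$, while $Y_1(s)=s^{-8/5}$ along one sequence $s\to\infty$ and $Y_1(s)=s^{-8/3}$ along another. So $\limsup I_1/I_0=\infty$ and $\liminf I_1/I_0=0$.

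\textbf{Step 3: conclusion.} Let $n_0$ be as in the statement. It is fertile, and $\zeta$ has a bounded density. By Proposition \ref{prop:profile} (iii), $\pi_t\asymp e^{-t\gamma}dx$ for large $t$. So $\delta_{(0,0)}$ and $\delta_{(0,1)}$ are both limit points of $\pi_t/\|\pi_t\|$. By Theorem \ref{th:profile}, both ends of $\cE$ are limit points of $n_t$. The path $n_t$ is continuous and relatively compact for $\|\cdot\|_{\rm BL}$, so its limit set is connected. This set is contained in the arc $\cE$, and is therefore equal to it.
\end{proof}

\section{Discussion}
\subsection{Summary and related literature}
There are three regimes. If $\Sigma=\emptyset$, the equilibrium has a continuous density and attracts exponentially fast. If $\Sigma\ne\emptyset$ and $\theta=1$, its density is unbounded, and it still attracts in total variation. If $\theta<1$, a positive fraction of the mass concentrates on $\Sigma$, and the distribution of this fraction determines the rest of the population through $\Phi$. The last two regimes are outside the scope of \cite[Theorem 1.5]{roget}. For the age-structured model without mutation, concentration is proved in \cite{npt}.

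Our results also apply without age. If the coefficients do not depend on $a$, the trait marginal solves
\[
\partial_tn=\big((1-p)B-D-c\|n\|\big)n+p\int_\cS B(y)k(y,\cdot)\,n(dy).
\]
Every continuous growth rate, and every continuous non-negative mutation kernel which is positive on the diagonal, arises in this way. The normalised solution solves the corresponding replicator-mutator equation. For compact $\cS$ and continuous kernels, Theorem \ref{th:main} thus removes both the Ces\`aro mean and the house of cards structure from the concentration result of \cite{cg}. That paper also allows unbounded trait spaces and gives rates in the borderline case, which we do not.

The factor $e^{-t\gamma}$ in Theorem \ref{th:profile} is the counterpart of the gamma-shaped wave of \cite{dm,bdm}. The terms $\zeta$ and $W_\lambda$ quantify a dependence on the initial datum of the kind simulated in \cite{bcl}. In models without mutation, the sharing of mass between fitness peaks is studied in \cite{lp}, and oscillating solutions are found in \cite{bdg}. Non-convergence of conditioned laws is known for countable chains \cite{kesten}. In Proposition \ref{prop:osc} the oscillation persists although every individual produces mutants of all traits at a constant rate.

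\subsection{Possible extensions}
We do not know the profile of the concentrating mass when $\zeta(\Sigma)=0$ and \eqref{eq:D} fails; Theorem \ref{th:main} still holds in that case. We have not obtained rates when $\Sigma\ne\emptyset$. Finally, \eqref{eq:nv} requires competition to act equally on all individuals, so trait-dependent competition would need a different argument.

\appendix
\section{Laplace Integrals}
We use the notation of Section 3.3. In particular $J(t)=1+\int_0^th_\zeta$ and $H=h_\zeta+hJ$.

\begin{lemm}\label{lem:app}
Under \eqref{eq:D}:
\begin{itemize}
\item[(i)] $\displaystyle\lim_{\eps\to0}\ \sup_{t>0}\frac1{H(t)}\int_0^{t/2}h_\eps(s)H(t-s)ds=0$.
\item[(ii)] For every $\delta>0$, $\displaystyle h(t)\int_{\delta t}^\infty e^{-s/t}H(s)ds=o(H(t))$ as $t\to\infty$.
\end{itemize}
\end{lemm}
\begin{proof}
By \eqref{eq:D}, there is $\kappa>0$ such that $h(s)\le C(t/s)^\kappa h(t)$ for $0<s\le t$. For $\beta\ge0$, let $H_\beta(t)=e^{-\beta t}+h(t)\int_0^te^{-\beta s}ds$. Then
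\[
H=h+\int H_{\gamma(x)}\,\zeta(dx),\qquad\text{and}\qquad h(t)/\beta\le2H_\beta(t)\ \text{ if }\beta t\ge1 .
\]
In each integral we treat the two parts $hJ$ and $h_\zeta$ of $H$ separately. For $h_\zeta$, it is enough to compare the contribution of a single exponential $e^{-\beta\cdot}$ with $H_\beta(t)$, uniformly in $\beta$, and to integrate against $\zeta$. Fix $A\ge2$.

(i): The part $hJ$ contributes at most $\iota_\eps h(t/2)J(t)\le C\iota_\eps H(t)$. Consider $\int_0^{t/2}h_\eps(s)e^{-\beta(t-s)}ds$. If $\beta t\le A$, it is at most $e^A\iota_\eps H_\beta(t)$. If $\beta t>A$, we split it at $s=1/\beta$ and bound it by
\[
e\,\iota_\eps e^{-\beta t}+\frac{h(1/\beta)}\beta e^{-\beta t/2}\le\Big(e\,\iota_\eps+C\sup_{y\ge A}y^\kappa e^{-y/2}\Big)H_\beta(t).
\]
Let $\eps\to0$, then $A\to\infty$.

(ii): The function $J$ is positive, non-decreasing and concave. So $J(s)\le\max(1,s/t)J(t)\le e^{s/t}J(t)$, and the part $hJ$ contributes at most $H(t)\int_{\delta t}^\infty h=o(H(t))$. Consider $h(t)\int_{\delta t}^\infty e^{-s/t-\beta s}ds$. If $\beta t\le A$, it is at most $th(t)\le e^Ath(t)H_\beta(t)$. If $\beta t>A$, it is at most $e^{-\delta A}h(t)/\beta\le2e^{-\delta A}H_\beta(t)$. Since $th(t)\to0$, we conclude by letting $t\to\infty$, then $A\to\infty$.
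\end{proof}

The following consequence of the resolution of singularities is taken from \cite[Chapter 7]{agv}. It is used only for Corollary \ref{cor:conv} (ii).

\begin{prop}\label{prop:agv}
Let $\gamma\ge0$ be real analytic and not identically zero near $x_0\in\R^d$, with $\gamma(x_0)=0$. There is a neighbourhood $U$ of $x_0$ such that, for all $\xi\in C_c^\infty(U)$, the integral $\int\xi e^{-t\gamma}dx$ has an asymptotic expansion
\[
\sum_\alpha\sum_{j=0}^{d-1}c_{\alpha,j}(\xi)\,t^{-\alpha}(\log t)^j\qquad(t\to\infty).
\]
Here $\alpha$ runs over finitely many arithmetic progressions of positive rational numbers, which do not depend on $\xi$.
\end{prop}

\end{document}
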